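\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\us}{\underline{s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title{The optimal range of Strichartz estimates on compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on a compact simple Lie group of dimension $d$ and rank $r$, the scale-invariant $L^p$ Strichartz estimate for the Schr\"odinger flow holds for all $p>2+\frac{8}{d+r}$. This range is optimal up to the endpoint. We obtain the same range on many non-simple groups, and the range $p>2+\frac4r$ on every compact Lie group with a rational metric. The main ingredients are a decomposition of the Schr\"odinger kernel by cutoffs with lacunary spectrum, and a bilinear estimate that transfers the Bourgain--Demeter theorem from the maximal torus to the group.
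\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact Riemannian manifold of dimension $d$ with Laplace--Beltrami operator $\Delta$, and fix a bounded interval $I$. This paper concerns the Strichartz estimates
\begin{equation}\label{Str}
\|e^{it\Delta}f\|_{L^p(I\times M)}\leq C\|f\|_{H^s(M)}.
\end{equation}
Data concentrated near a point show that $s\geq\frac d2-\frac{d+2}p$ is necessary. The case of equality,
\begin{equation}\label{SI}
\|e^{it\Delta}f\|_{L^p(I\times M)}\leq C\|f\|_{H^{\frac d2-\frac{d+2}p}(M)},
\end{equation}
is called \emph{scale-invariant}. The set of $p$ for which it holds depends on the global geometry of $M$.

This set is known on tori and spheres. On rational tori \eqref{SI} holds for $p>2+\frac4d$ \cite{Bou93,BD15,KV16,Zha20}. On spheres of dimension at least three it holds for $p>4$ \cite{BGT04,Her13}. Huang and Sogge \cite{HS25} found the sharp $s$ in \eqref{Str} on spheres for every $p$, up to the endpoint, by relating the problem to the one-dimensional torus.

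For a compact Lie group of rank $r$ with a rational metric, Zhang \cite{Zha20} proved \eqref{SI} for $p\geq2+\frac8r$ and conjectured it for $p>2+\frac4r$. In \cite{Zha23} he enlarged the range for semisimple groups of rank at least two. On a simple group that result reads
\[
p>2+\frac4r+\frac4d,
\]
and to our knowledge it is the best one so far. It is also observed in \cite{Zha23} that the Gaussian beams of Marshall \cite{Mar16}, which concentrate on a maximal flat, rule out the range $p>2+\frac4d$, and the optimal bound is left as an open question. These beams force
\[
p\geq p_*:=2+\frac8{d+r}.
\]
The number $p_*$ equals $2+\frac4d$ on a torus and $4$ on $SU(2)$. On $\T\times SU(2)$ it is the value $\frac{10}3$ conjectured in \cite[Section 7]{DZZ25}.

We show that on simple groups the beams are the only obstruction. For example, the threshold drops from $\frac92$ to $\frac{14}5$ on $SU(3)$, and from $2+\frac{16}{31}$ to $2+\frac1{32}$ on $E_8$.

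As in \cite{Mar16,Zha20,Zha23}, we split the Schr\"odinger kernel according to the distance from the cell walls. Pointwise bounds for the pieces cannot reach $p_*$, since they lose the square root size $N^{r/2}$ of a generic Weyl sum. We therefore write each piece as an average of Schr\"odinger operators on maximal flats and apply \cite{BD15} on every flat. The flats are summed using the fact that two points in regular position lie on only one of them. This is a bilinear form of the bush and two-ends arguments of Kakeya theory \cite{Bou91,Wol95}, close in spirit to Drury's treatment of $k$-plane transforms \cite{Dru84}.

\section{Statement of the Main Theorem}

\subsection{Rational Metric}
A connected compact Lie group is finitely covered by a product
\begin{equation}\label{cover}
G_0\times G_1\times\cdots\times G_m,
\end{equation}
where $G_0$ is a torus and each \emph{simple factor} $G_j$, $j\geq1$, is simply connected of rank $r_j$. A bi-invariant metric is \emph{rational} in the sense of \cite[Definition 2.1]{Zha20} when, after multiplication by a constant, the inner products of all weights of \eqref{cover} are integers. Every bi-invariant metric on a simple group is rational.

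\subsection{Main Theorem}
We say that a non-abelian group of dimension $d$ and rank $r$ satisfies \eqref{H} if, for every simple factor,
\begin{equation}\tag{H}\label{H}
d-r\geq4+r(r_j-1),\qquad\text{and}\qquad r\leq2r_j+4\ \text{ unless }r_j=1.
\end{equation}
A simple factor has at least $r_j(r_j+1)$ roots. Hence \eqref{H} holds for all simple groups of rank $r\geq2$, for all semisimple groups of rank $2\leq r\leq8$, for $U(n)$ with $n\geq4$, and for the product of $SU(2)^m$, $m\geq2$, with any torus.

\begin{thm}\label{Main}
Let $G$ be a connected compact Lie group of dimension $d$ and rank $r$ with a rational metric.\\
(i) If $G$ is simple, or satisfies \eqref{H}, then \eqref{SI} holds for all $p>2+\frac8{d+r}$ and fails for $2\leq p<2+\frac8{d+r}$.\\
(ii) If $d-r\geq4$, then \eqref{SI} holds for all $p>2+\frac8d$.\\
(iii) For every $G$, \eqref{SI} holds for all $p>2+\frac4r$.
\end{thm}

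For simple groups of rank one, part (i) is the result on $\mathbb S^3$ quoted above, and we do not reprove it. Part (ii) applies to every semisimple group of rank at least two. Part (iii) is the conjecture of \cite[Remark 2.4]{Zha20}. Interpolating (i) with conservation of mass, and using the examples of Section \ref{necessity}, gives the sharp exponent for every $p$.

\begin{cor}
Let $G$ be as in (i), let $2\leq p<\infty$, and put
\[
s(p)=\max\Big\{\frac{d-r}2\Big(\frac12-\frac1p\Big),\ \frac d2-\frac{d+2}p\Big\}.
\]
Then \eqref{Str} holds for $s>s(p)$ and fails for $s<s(p)$.
\end{cor}

\begin{rem}
We expect (i) to hold for every compact Lie group, but we do not prove this. For non-simple groups outside \eqref{H}, such as $\T\times SU(2)$ and $U(3)$, the interval between $p_*$ and the thresholds in (ii) and (iii) remains open. We also do not decide \eqref{SI} at $p=p_*$.
\end{rem}

\subsection{Organization of the Paper}
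Section \ref{reductions} reduces the theorem to three estimates with an $\varepsilon$-loss, and Section \ref{prelim} collects the tools from harmonic analysis. Section \ref{kernel} decomposes the Schr\"odinger kernel. In Section \ref{ST} we state the key estimate, Theorem \ref{Key}, and deduce Theorem \ref{Main}. Section \ref{flats} proves the key estimate.

Throughout the paper:
\begin{itemize}
\item $\ell=\frac{d-r}2$ and $p_0=2+\frac4r$. All Haar measures have mass one.
\item $N$ is a large dyadic number, and $\delta>0$ is arbitrarily small.
\item $A\lessapprox B$ means $A\leq C_\delta N^{C\delta}B$, with $C$ independent of $\delta$. A quantity is \emph{negligible} if it is $O_M(N^{-M})$ for every $M$.
\item $\|z\|=\dist(z,2\pi\Z)$ for $z\in\C$, and $X^j$ is the component of $X$ in the $j$-th factor.
\end{itemize}

\section{First Reductions}\label{reductions}

By \cite[Section 3]{Zha20} we may assume that $G$ is the product \eqref{cover}. We rescale the metric so that inner products of weights are integers. Up to a scalar phase the flow then has period $2\pi$, and we take $t\in\T=\mathbb R/2\pi\Z$. Let $C_p(N)$ be the best constant in
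\[
\|e^{it\Delta}f\|_{L^p(\T\times G)}\leq C_p(N)\|f\|_{L^2(G)}
\]
for $f$ with spectrum in $\sqrt{-\Delta}\leq N$. By Littlewood--Paley theory, \eqref{SI} follows from $C_p(N)\lesssim N^{\frac d2-\frac{d+2}p}$.

\begin{prop}\label{removal}
Suppose that
\begin{equation}\label{lossy}
C_{p_1}(N)\lessapprox N^{\frac d2-\frac{d+2}{p_1}},
\end{equation}
and that either $p_1\geq p_0$, or $p_1\geq2+\frac4d$ and $\ell\geq2$. Then \eqref{SI} holds for all $p>p_1$.
\end{prop}

The first case is \cite[Theorem 6.3(IV)]{Zha20}, after interpolating \eqref{lossy} with Bernstein's inequality. The second is proved in Section \ref{epsilon}. For the positive statements of Theorem \ref{Main} it therefore suffices to prove \eqref{lossy} with $p_1=p_*$, $2+\frac8d$ and $p_0$ respectively.

\section{Preliminaries on Harmonic Analysis on Compact Lie Groups}\label{prelim}

\subsection{Characters}
Let $T$ be a maximal torus. We identify its Lie algebra $\ft$ with its dual, and regard functions on $T$ as functions of $H\in\ft$. Let $W$ be the Weyl group and $P$ a set of positive roots, so that $|P|=\ell$. Let $\rho$ be their half sum. The weight lattice is $\Lambda=\bigoplus_{i=1}^r\Z\omega_i$, where $\omega_1,\dots,\omega_{r'}$ are the fundamental weights and the other $\omega_i$ belong to $G_0$. Write $\lambda=\sum\lambda_i\omega_i$.

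For $\lambda\in\Lambda$ and $\zeta\in\ft_\C$ put
\[
\chi_\lambda(e^\zeta)=\frac{\sum_{w\in W}\det w\,e^{i\ip{w\lambda}\zeta}}{\prod_{\alpha\in P}2i\sin(\ip\alpha\zeta/2)},
\qquad d_\lambda=\prod_{\alpha\in P}\frac{\ip\alpha\lambda}{\ip\alpha\rho}.
\]
If $\lambda$ is strictly dominant, these are the character and dimension of the representation $\pi_\lambda$ of highest weight $\lambda-\rho$. With $f_\lambda=d_\lambda\chi_\lambda*f$, and dropping the scalar phase, we have $e^{it\Delta}f=\sum e^{-it|\lambda|^2}f_\lambda$, summed over strictly dominant $\lambda$. Finite sums of matrix coefficients are extended holomorphically to the complexification $G_\C$.

To a trigonometric polynomial $u$ on $T$ we attach the central function $\cC u=\sum_{\mu\in\Lambda}\hat u(\mu)\chi_\mu$. Convolution with $\cC u$ multiplies $f_\mu$ by
\begin{equation}\label{mult}
\sum_{w\in W}\hat u(w\mu)/d_{w\mu}.
\end{equation}

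\begin{lem}\label{division}
Let $0<\epsilon\leq1$ and $|\operatorname{Im}\zeta|\lesssim1$. There is a probability measure $\nu$ on $\{z\in\ft_\C:|z|\leq\epsilon\}$, independent of $u$, such that
\[
|\cC u(e^\zeta)|\lesssim\prod_{\alpha\in P}\max\{\|\ip\alpha\zeta\|,\epsilon\}^{-1}\sum_{w\in W}\int|u(w(\zeta+z))|\,d\nu(z).
\]
\end{lem}

\begin{proof}
Fix a regular unit vector $v\in\ft$. Choose a small $R\sim\epsilon$ that is not within a factor $2$ of any of the numbers $\|\ip\alpha\zeta\|/|\ip\alpha v|$. For complex $|z|=R$ we then have $\|\ip\alpha{\zeta+zv}\|\gtrsim\max\{\|\ip\alpha\zeta\|,\epsilon\}$. Now apply the mean value property to $z\mapsto\cC u(e^{\zeta+zv})$.
\end{proof}

\subsection{Exponential Sums on the Maximal Torus}
Consider a box with sides $\sim L_i\geq1$ in the coordinates $\mu_i$. A \emph{bump of height $A$} on it is a function $b$ supported there with $|\partial^\gamma b|\lesssim_\gamma A\prod L_i^{-\gamma_i}$. By summation by parts, $\check b(H)=\sum_\mu b(\mu)e^{i\ip\mu H}$ has $L^1$ norm $\lesssim A$. If $A$ and the $L_i$ are $N^{O(1)}$, then $\check b(H)$ is negligible unless $\|\ip{\omega_i}H\|\leq N^\delta/L_i$ for all $i$.

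Fix a nonnegative $\varphi\in C_c^\infty(\mathbb R)$ equal to $1$ on a large interval around $0$, and let
\[
\kappa(t,H)=\sum_{\lambda\in\Lambda}\varphi(|\lambda|^2/N^2)e^{-it|\lambda|^2+i\ip\lambda H}.
\]
The theorem of Bourgain and Demeter \cite{BD15} gives
\begin{equation}\label{BD}
\Big\|\sum_{|\lambda|\lesssim N}c_\lambda e^{-it|\lambda|^2+i\ip\lambda H}\Big\|_{L^{p_0}(\T\times T)}\lessapprox\|c\|_{\ell^2}.
\end{equation}
Equivalently, convolution with $\kappa$ maps $L^{p_0'}(\T\times T)$ to $L^{p_0}(\T\times T)$ with norm $\lessapprox1$.

Let $K_{N,j}(t)$ be the convolution kernel of $\varphi(N^{-2}\Delta_j)e^{it\Delta_j}$ on $G_j$, and let $K_N=\prod_jK_{N,j}$. By \cite[Theorem 6.2]{Zha20}, if $(a,q)=1$, $q\leq N$ and $|\frac t{2\pi}-\frac aq|\leq\frac1{qN}$, then
\begin{equation}\label{Weyl}
N^{-r}\|\kappa(t)\|_\infty+N^{-d}\|K_N(t)\|_\infty\lesssim\Big(q+qN^2\Big|\frac t{2\pi}-\frac aq\Big|\Big)^{-r/2}.
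\end{equation}
The corresponding bound holds for each factor. By Dirichlet's lemma every $t$ lies in such an arc. Summing the lengths of the arcs on which the last bracket is at most $N\omega^{1/2}$ gives
\begin{equation}\label{major}
\big|\{t:\|\kappa(t)\|_\infty>CN^{r/2}\omega^{-r/4}\}\big|\lesssim\omega,\qquad0<\omega\leq1.
\end{equation}

\section{The Schr\"odinger Kernel}\label{kernel}

\subsection{Dyadic Boxes}
After replacing $N$ by a fixed multiple, the frequencies in the definition of $C_p(N)$ are covered by $O((\log N)^r)$ boxes
\[
N_i\leq\lambda_i<2N_i\quad(i\leq r'),\qquad|\lambda_i|\leq N\quad(i>r'),
\]
with dyadic $N_i\leq N$. To prove \eqref{lossy} we fix one box and assume that $f$ has spectrum in it. Put $N_i=N$ for $i>r'$ and $N_\alpha=\max\{N_i:\ip\alpha{\omega_i}\neq0\}$.

Let $0\leq\psi\leq1$ be a bump equal to $1$ on the box and supported where $N_i/2<\lambda_i<4N_i$ for $i\leq r'$ and $|\lambda_i|<2N$ for $i>r'$. On its support $\ip\alpha\lambda\sim N_\alpha$. Define
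\[
h(t,H)=\sum_\lambda\psi(\lambda)d_\lambda e^{-it|\lambda|^2+i\ip\lambda H},\qquad h_0=h(0,\cdot).
\]
Then $h(t)=\kappa(t)*h_0$ and $\|h_0\|_{L^1}\lesssim N^\ell$. Let $\cK$ be convolution on $\T\times G$ with the kernel $\cC h(t)$. The $TT^*$ argument gives
\begin{equation}\label{TT}
|\ip{e^{it\Delta}f}F|^2\leq\|f\|_2^2\,\ip{\cK F}F.
\end{equation}

\subsection{Lacunary Cutoffs}
Multiplying $h$ by a cutoff spreads its spectrum. If the spectrum reaches a wall of the Weyl chamber, the denominators in \eqref{mult} become small. We prevent this by using cutoffs whose spectrum has gaps. Let $L$ be a large fixed power of $2$.

\begin{lem}\label{cutoffs}
For dyadic $s\in[1/N,1]$ there are trigonometric polynomials $\beta_s$ in one variable, with $\beta_1=1$, such that:\\
(a) $\beta_s$ has degree $\lesssim1/s$, and $|\hat\beta_s|\lessapprox s$;\\
(b) $1-\beta_s(x)$ is negligible for $x\in\C$ with $\|x\|\leq s$;\\
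(c) if $\hat\beta_s(n)\neq0$, then $\dist(n,LN_i\Z)\leq rN_i/L$ for all $i\leq r'$.
\end{lem}

\begin{proof}
For $R\leq N^\delta$ let $\phi_R=1$. For larger $R$ let $\phi_R$ be the convolution of the indicator of $[-2N^\delta/R,2N^\delta/R]$ with $\sum_nb(n/R)e^{inx}$, where $b\in C_c^\infty(-1,1)$ and $b(0)=1$. Then $\phi_R$ has degree at most $R$, we have $|\hat\phi_R|\lesssim N^\delta/\max\{R,1\}$, and $1-\phi_R(x)$ is negligible for complex $|x|\leq1/R$.

Let $q_1\leq\dots\leq q_{r'}$ be the numbers $LN_i$, $i\leq r'$, and put $q_0=1$, $q_{r'+1}=\infty$. Define
\[
\beta_s(x)=\prod_{k=0}^{r'}\phi_{R_k}(q_kx),\qquad R_k=q_k^{-1}\min\{q_{k+1}/L^2,\,1/s\}.
\]
Since $q_ks\leq1/R_k$, (b) holds. A frequency of $\beta_s$ has the form $\sum q_kn_k$ with $|n_k|\leq R_k$, and this representation is unique. Together with $\prod_k\max\{R_k,1\}\gtrsim1/s$, this gives (a). Finally, the terms of index at least $k$ are divisible by $q_k$, and the others sum to at most $rq_k/L^2$ in absolute value. This gives (c).
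\end{proof}

Put $\gamma_{1/N}=\beta_{2/N}$ and $\gamma_s=\beta_{2s}-\beta_s$ for $1/N<s\leq1/2$, so that $\sum_s\gamma_s=1$. For a tuple $\bs=(s_\alpha)_{\alpha\in P}$ of such scales let
\[
\eta_\bs(H)=\prod_{\alpha\in P}\gamma_{s_\alpha}(\ip\alpha H),\qquad K_\bs(t)=\cC(\eta_\bs h(t)).
\]
Let $\cK_\bs$ be convolution with $K_\bs$ on $\T\times G$. Then $\cK=\sum_\bs\cK_\bs$, with $O((\log N)^\ell)$ terms. Let $s'\leq s''$ be the two smallest entries of $\bs$, and let $\us_j$ be the smallest entry among the roots of $G_j$. We record three properties of $\eta_\bs$.

First, suppose that $|\operatorname{Im}\zeta^j|\lesssim\us_j$ for all $j\geq1$. Then $|\eta_\bs(\zeta)|\lessapprox1$, and
\begin{equation}\label{vanish}
\eta_\bs(\zeta)\text{ is negligible if }\|\ip\alpha\zeta\|\leq s_\alpha\text{ for some }\alpha\text{ with }s_\alpha>1/N.
\end{equation}

Second, $\|\gamma_s\|_2^2\lessapprox s$. For any linearly independent $\mathcal B\subset P$ the map $H\mapsto(\ip\alpha H)_{\alpha\in\mathcal B}$ is a surjective homomorphism of tori, so
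\begin{equation}\label{etaL2}
\|\eta_\bs\|_2^2\lessapprox\prod_{\alpha\in\mathcal B}s_\alpha.
\end{equation}

Third, let $\lambda\in\operatorname{supp}\psi$ and $\hat\eta_\bs(\nu)\neq0$. For $\alpha\in P$ with coroot $\alpha^\vee$, Lemma \ref{cutoffs}(c) shows that $\ip\nu{\alpha^\vee}$ is within $O(N_\alpha/L)$ of $LN_\alpha\Z$, while $\ip\lambda{\alpha^\vee}\sim N_\alpha$. For large $L$ it follows that $|\ip{\lambda+\nu}{\alpha^\vee}|\gtrsim N_\alpha$. Hence
\begin{equation}\label{nocollision}
|d_{\lambda+\nu}|\gtrsim d_\lambda.
\end{equation}

\begin{prop}\label{basic}
Let $\ell\geq2$.\\
(a) $\|\cK_\bs\|_{2\to2}\lessapprox s's''$.\\
(b) For each $t$, convolution with $K_\bs(t)$ has norm $\lessapprox1$ on $L^2(G)$.\\
(c) $\|K_\bs(t)\|_\infty\lessapprox\|\kappa(t)\|_\infty N^\ell\prod_\alpha s_\alpha^{-1}$.
\end{prop}

\begin{proof}
By \eqref{mult} and \eqref{nocollision}, the norm in (b) is $\lesssim\|\hat\eta_\bs\|_{\ell^1}\lessapprox1$. In the same way, the norm in (a) is bounded by a constant times
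\[
\sup_{\mu,n}\sum_{(n_\alpha)}\prod_\alpha|\hat\gamma_{s_\alpha}(n_\alpha)|,
\]
where the sum is restricted by $|\mu-\sum n_\alpha\alpha|^2=n$, and $|\mu|^2,n\lesssim N^2$. Fix $n_\alpha$ for all roots except two with scales $s'$ and $s''$. The remaining pair of integers lies on an ellipse. Completing the square, the number of choices is at most the number of representations of an integer $O(N^2)$ by a fixed positive definite binary form, which is $\lessapprox1$ by the divisor bound. Lemma \ref{cutoffs}(a) now gives (a).

For (c), note that $\|h(t,\cdot+z)\|_\infty\lesssim N^\ell\|\kappa(t)\|_\infty$ for complex $|z|\leq1/N$. Apply Lemma \ref{division} with $\epsilon=1/N$, and use \eqref{vanish}.
\end{proof}

\section{The Stein--Tomas Argument}\label{ST}

The following key estimate will be proved in Section \ref{flats}.

\begin{thm}\label{Key}
Put $\cL=\|\eta_\bs\|_2^2\prod_{j\geq1}\us_j^{-r_j}$. Then
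\[
\|\cK_\bs\|_{p_0'\to p_0}\lessapprox\Big(N^\ell\,\cL^{r/4}\prod_{\alpha\in P}s_\alpha^{-1}\Big)^{\frac2{r+2}}.
\]
\end{thm}

\subsection{The Exponent $p_*$}
Assume \eqref{H}, so that $\ell\geq2$. Put $n=r+\ell$. Then $p_*=2+\frac4n$ and $\frac d2-\frac{d+2}{p_*}=\frac\ell{n+2}$. Interpolating Theorem \ref{Key} and Proposition \ref{basic}(a) with weights $\frac{r+2}{n+2}$ and $\frac\ell{n+2}$ gives
\[
\|\cK_\bs\|_{p_*'\to p_*}\lessapprox\Big(N^\ell\,\cL^{r/4}(s's'')^{\ell/2}\prod_\alpha s_\alpha^{-1}\Big)^{\frac2{n+2}}.
\]
By \eqref{TT}, estimate \eqref{lossy} at $p_*$ will follow from
\begin{equation}\label{numerology}
\cL^{r/4}(s's'')^{\ell/2}\prod_\alpha s_\alpha^{-1}\lessapprox1.
\end{equation}

List the positive roots by increasing $s_\alpha$, and let $\mathcal B$ consist of those that are independent of their predecessors. Use this $\mathcal B$ in \eqref{etaL2}. For $y>0$ let $S=\{\alpha:s_\alpha<e^{-y}\}$. Let $S_j$ be the part of $S$ in $G_j$, and let $c_j$ be the dimension of its span. Since $\log(1/s)=\int_0^\infty1_{\{s<e^{-y}\}}\,dy$, it suffices to show for every $y$ that
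\begin{equation}\label{count}
|S|+\frac r4\sum_{j:\,S_j\neq\varnothing}(r_j-c_j)\leq\frac\ell2\min\{|S|,2\}.
\end{equation}

This is trivial if $S$ is empty. If $|S|=1$, it is the first condition in \eqref{H}. Let $|S|\geq2$, and let $\ell_j$ be the number of positive roots of $G_j$. Up to the action of $W$, the span of $S_j$ is generated by $c_j$ simple roots. Each pair of nodes of the Dynkin diagram, possibly equal, determines a root, namely the sum of the simple roots on the path between them. This root lies outside the span unless both nodes are among those $c_j$. Thus for $c_j\geq1$,
\[
\ell_j-|S_j|\geq\binom{r_j+1}2-\binom{c_j+1}2\geq\frac{(r_j-c_j)(r_j+2)}2\geq\frac r4(r_j-c_j),
\]
where the last step uses the second condition in \eqref{H}. Summing over $j$ proves \eqref{count}.

\subsection{The Exponent $2+\frac8d$}
Assume $\ell\geq2$, so that $\prod s_\alpha^{-1}\leq(s's'')^{-\ell/2}$. Given $0<\omega\leq1$, let $\mathcal A$ be the sum of the $\cK_\bs$ with $s's''\leq\omega$ and of the other $\cK_\bs$ with their kernels restricted to the set of times in \eqref{major}. Proposition \ref{basic} gives
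\[
\|\mathcal A\|_{2\to2}\lessapprox\omega,\qquad
\|\cK-\mathcal A\|_{1\to\infty}\lessapprox N^{r/2}\omega^{-r/4}N^\ell\omega^{-\ell/2}=N^{d/2}\omega^{-d/4}.
\]
Let $\|f\|_2=1$ and $E_\xi=\{|e^{it\Delta}f|>\xi\}$. By \eqref{TT},
\[
\xi^2|E_\xi|^2\lessapprox\omega|E_\xi|+N^{d/2}\omega^{-d/4}|E_\xi|^2.
\]
Choose $\omega=N^{2+C\delta}\xi^{-8/d}$ to absorb the last term. If this number exceeds $1$, use $\xi^2|E_\xi|\leq1$ instead. In both cases $|E_\xi|\lessapprox N^2\xi^{-2-8/d}$. Integrating over $1\leq\xi\lesssim N^{d/2}$ gives \eqref{lossy} at $p_1=2+\frac8d$.

\subsection{The Exponent $p_0$}
Here $G$ is arbitrary. Let $\Phi_\lambda(x)=\ip{\pi_\lambda(x)v}v$, where $v$ is a unit highest weight vector. Then $\|\Phi_\lambda\|_2^2=1/d_\lambda$ and $\Phi_\lambda=\prod_i\phi_i^{(\lambda-\rho)_i}$, where $\phi_i$ is the analogous coefficient for the highest weight $\omega_i$. By Schur orthogonality on $G\times G$, the map
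\[
f_\lambda\mapsto c_\lambda(g,k)=d_\lambda^{3/2}\int_Gf_\lambda(x)\overline{\Phi_\lambda(g^{-1}xk)}\,dx
\]
is an isometry into $L^2(G^2)$. For a family of functions $v_{g,k}$ on $T$ put
\[
\mathcal Sv(x)=\sum_\lambda\psi(\lambda)d_\lambda^{3/2}\iint\hat v_{g,k}(\lambda)\Phi_\lambda(g^{-1}xk)\,dg\,dk.
\]
Then $\|\mathcal Sv\|_2\leq\|v\|_2$. Also $e^{it\Delta}f=\mathcal Sv(t)$ for $v_{g,k}(t,H)=\sum_\lambda c_\lambda(g,k)e^{-it|\lambda|^2+i\ip\lambda H}$.

Let $\mu=\rho+\sum_{i\leq r'}\lfloor N_i/8\rfloor\omega_i$, so that $d_\mu\sim\prod N_\alpha$. The phase of $\Phi_\lambda(x)$ is affine in $\lambda$. The function $\psi(\lambda)d_\lambda^{3/2}|\Phi_\lambda(x)|$ is a bump of height $d_\mu^{3/2}|\Phi_\mu(x)|$ once the finitely many values of the coordinates with $N_i\leq4$ are fixed. Therefore
\[
\int_T\Big|\sum_\lambda\psi(\lambda)d_\lambda^{3/2}\Phi_\lambda(x)e^{-i\ip\lambda H}\Big|\,dH\lesssim d_\mu^{3/2}|\Phi_\mu(x)|.
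\]
By Cauchy--Schwarz in $(g,k)$, $\mathcal S$ maps $L^2(G^2;L^\infty(T))$ to $L^\infty(G)$ with norm $\lesssim d_\mu\lesssim N^\ell$. Interpolation, Minkowski's inequality and \eqref{BD} give
\[
\|e^{it\Delta}f\|_{p_0}\lesssim N^{\frac{2\ell}{r+2}}\|v\|_{L^2(G^2;L^{p_0}(\T\times T))}\lessapprox N^{\frac{2\ell}{r+2}}\|f\|_2.
\]
This is \eqref{lossy} at $p_0$.

\subsection{Removal of the $\varepsilon$-Loss}\label{epsilon}
We prove the second case of Proposition \ref{removal}, following the scheme of \cite{Bou93,KV16}. Since $\ell\geq2$, we have $r'\geq2$. We claim that for each $p>2+\frac4d$ there are $c>0$ and a splitting $K_N=K'+K''$ with
\begin{equation}\label{split}
\|K'*F\|_p\lesssim N^{d-\frac{2(d+2)}p}\|F\|_{p'},\qquad\|K''\|_\infty\lesssim N^{d-c}.
\end{equation}
Given the claim, $TT^*$ yields $|E_\xi|\lesssim N^{\frac{dp}2-d-2}\xi^{-p}$ for $\xi\geq CN^{(d-c)/2}$. Integrating in $\xi$ up to $CN^{d/2}$ gives the scale-invariant bound for the part of the solution above that height, at every larger exponent. The part below that height is controlled by \eqref{lossy} with a power of $N$ to spare. This proves the proposition.

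To prove the claim, let $Q$ be a small power of $N$. Consider the arcs $t=2\pi a/q+\tau$, where $q\leq Q$, $(a,q)=1$ and $|\tau|\leq2\pi Q/N^2$. Off these arcs, \eqref{Weyl} gives $|K_N|\lesssim N^dQ^{-r/2}$, and we set $K'=0$.

On an arc, fix $j\geq1$. On the weight lattice of $G_j$ we have the finite Fourier expansion
\[
e^{-2\pi ia|\lambda|^2/q}=\sum_z\mathfrak g(z)e^{i\ip\lambda z},
\]
where $z$ runs over the $q$-torsion of the maximal torus of $G_j$. The Gauss sums satisfy $|\mathfrak g(z)|\lesssim q^{-r_j/2}$. Write $K_{N,j}(\tau)=\cC v$, where $\hat v(\lambda)$ is a constant times $d_\lambda e^{-i\tau|\lambda|^2}$ times the frequency cutoff. Then $K_{N,j}(t)=\sum_z\mathfrak g(z)\,\cC(v(\cdot+z))$ up to a scalar phase.

If $z$ is central, $\cC(v(\cdot+z))$ is a translate of $\pm K_{N,j}(\tau)$. If not, then $\|\ip\alpha z\|\geq2\pi/q$ for some root $\alpha$. The function $v$ is $O(N^{r_j+\ell_j})$ and is negligible at distance more than $Q^2/N$ from the identity, even after complex shifts of size $1/N$. Lemma \ref{division} with $\epsilon=1/N$ then bounds $\cC(v(\cdot+z))$ by $O(QN^{\dim G_j-1})$.

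Define $K'$ on the arc by discarding the non-central $z$ in every simple factor. The second bound in \eqref{split} follows. Convolution with $K'(t)$ has norm $\lesssim q^{-r'/2}\leq q^{-1}$ on $L^2(G)$. We also have $\|K'(t)\|_\infty\lesssim q^{-1}(N^{-2}+|\tau|)^{-d/2}$. Here we use \eqref{Weyl} on $G_0$, and on $G_j$ the dispersive estimate $\|K_{N,j}(\tau)\|_\infty\lesssim|\tau|^{-\dim G_j/2}$ for $|\tau|\ll1/N$ from \cite[Lemma 2.5]{BGT04}. Hence convolution with $K'(t)$ maps $L^{p'}(G)$ to $L^p(G)$ with norm
\[
\lesssim q^{-1}(N^{-2}+|\tau|)^{-d(\frac12-\frac1p)}.
\]

For dyadic $R\leq Q$ and $N^{-2}\leq\tau_0\lesssim Q/N^2$, let $b$ be the indicator of the set of times with $R\leq q<2R$ and $|\tau|\leq\tau_0$. Since $d(\frac12-\frac1p)>\frac2p$, the first bound in \eqref{split} follows by summation once we know that
\begin{equation}\label{arith}
\|b*F\|_{L^p(\T)}\lesssim R^{1-c'}\tau_0^{2/p}\|F\|_{L^{p'}(\T)}\quad\text{for some }c'>0.
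\end{equation}
Choose an integer $k$ and $p_2\in(2,p)$ with $\frac1k=1-\frac2{p_2}$, and take $Q$ so small that $(2Q)^k\leq1/\tau_0$. Majorize $b$ by a sum of nonnegative band-limited bumps of width $\tau_0$ at all the points $2\pi a/q$, reduced or not. The $n$-th Fourier coefficient of the majorant vanishes unless $|n|\lesssim1/\tau_0$, and it is $\lesssim R\tau_0\,\#\{q\sim R:q\mid n\}$. By the divisor bound,
\[
\sum_{|n|\lesssim1/\tau_0}\#\{q\sim R:q\mid n\}^k\lesssim\sum_{q_1,\dots,q_k\sim R}\frac{\tau_0^{-1}}{\operatorname{lcm}(q_1,\dots,q_k)}\lesssim_\varepsilon\tau_0^{-1}R^\varepsilon.
\]
The inequalities of Hausdorff--Young and H\"older now give the operator norm $R^{1+\varepsilon}\tau_0^{2/p_2}$ at the exponent $p_2$. Interpolating with $\|b\|_\infty\leq1$ gives \eqref{arith}.

\subsection{Necessity}\label{necessity}
We recall the example from \cite{Mar16,Zha23}. Let $f=\Phi_{(2n+1)\rho}=\Phi_{2\rho}^{2n}$. Its highest weight $2n\rho$ lies in the root lattice, so $f$ descends to every central quotient of $G$. It is an eigenfunction of frequency $\sim n$. Since $\int|\Phi_{2\rho}|^{2k}=(k+1)^{-\ell}$ for integers $k\geq0$, we have $\|f\|_p/\|f\|_2\sim n^{\ell(\frac12-\frac1p)}$. Thus \eqref{Str} requires $s\geq\ell(\frac12-\frac1p)$, and \eqref{SI} requires $p\geq p_*$. This completes the proof of Theorem \ref{Main}, assuming Theorem \ref{Key}.

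\section{Estimates along Maximal Flats}\label{flats}

We now prove Theorem \ref{Key}. Write $\eta=\eta_\bs$.

\subsection{Wave Packets}
For $j\geq1$ choose $\sigma_j\sim N^{-2\delta}\us_j$ such that $\sigma_jN_i\notin[1/L,L]$ for all $i$. We write $\sigma_i$ and $\sigma_\alpha$ for $\sigma_j$ when $\omega_i$ or $\alpha$ belongs to $G_j$. Let $J=\{i\leq r':\sigma_iN_i<1\}$, and let $W_J$ be generated by the corresponding simple reflections. Put $N_i^*=1/\sigma_i$ for $i\in J$ and $N_i^*=N_i$ otherwise. Define $N_\alpha^*$ from the $N_i^*$ in the same way as $N_\alpha$, and set
\[
\theta_i=(\sigma_iN_i^*)^{-1/2},\qquad\vartheta=\prod_{\alpha\in P}(\sigma_\alpha N_\alpha^*)^{-1},\qquad Z=\sum_{j\geq1}\sigma_j\rho^j,\qquad a=e^{-iZ}\in G_\C.
\]
Right translation by $a$ multiplies a vector of weight $\varpi$ by $e^{\ip\varpi Z}$, so it localizes near the highest weight. We put $x_\alpha=\sigma_\alpha\ip\alpha\mu/2$, so that $\sum_\alpha x_\alpha=\ip\mu Z$.

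Fix a small $c>0$. Call $Z'\in\ft$ \emph{admissible} if $Z'^0=0$ and $|Z'^j-Z^j|\leq2c\sigma_j$ for $j\geq1$, and write $a'=e^{-iZ'}$. Schur orthogonality gives
\begin{equation}\label{Schur}
\iint f(ga'k^{-1})\overline{f'(ga'k^{-1})}\,dg\,dk=\sum_\mu E_{Z'}(\mu)\ip{f_\mu}{f'_\mu},\qquad E_{Z'}(\mu):=\frac{\chi_\mu(a'^2)}{d_\mu}.
\end{equation}
Since $Z$ is proportional to $\rho$ in each factor, Weyl's denominator identity gives
\begin{equation}\label{EZ}
E_Z(\mu)=c_Z\prod_{\alpha\in P}\frac{\sinh2x_\alpha}{2x_\alpha},\qquad c_Z\sim1.
\end{equation}
For strictly dominant $\mu$, the number $e^{-2\ip{\mu-\rho}{Z'}}\chi_\mu(a'^2)$ is a sum of terms $e^{-2\ip\nu{Z'}}$ with $\nu$ a sum of positive roots. It increases when $Z'$ is replaced by $Z/2$. Hence
\begin{equation}\label{EZ'}
e^{-2\ip\mu{Z'}}E_{Z'}(\mu)\lesssim\prod_{\alpha\in P}(1+x_\alpha)^{-1}.
\end{equation}

Let $\cR$ be the box
\[
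|\mu_i|\leq2N_i^*\ \ (i\in J),\qquad N_i/16\leq\mu_i\leq16N_i\ \ (i\leq r',\ i\notin J),\qquad|\mu_i|\leq16N\ \ (i>r').
\]
Let $\tilde\psi\geq0$ be a bump on $\cR$ equal to $1$ on the box $\cR'$ obtained by replacing $2$ and $16$ with $1$ and $8$. Let $\Gamma=\operatorname{supp}\psi+\operatorname{supp}\hat\eta$. The frequencies $\nu$ of $\eta$ satisfy $|\nu^j|\lesssim N^{-2\delta}/\sigma_j$, so $W_J\Gamma\subset\cR'$ for large $L$.

If $w\notin W_J$, then $w\alpha<0$ for some $\alpha\in P$ whose support is not contained in $J$. On $\Gamma$ we have $\ip\mu\alpha\gtrsim L/\sigma_\alpha$, whereas $\ip\mu{w\alpha}\lesssim1/\sigma_\alpha$ on $\cR$. So $w\Gamma$ misses $\cR$, and
\begin{equation}\label{WJ}
\sum_{w\in W}\tilde\psi(w\mu)=|W_J|\qquad\text{for }\mu\in W\Gamma.
\end{equation}

Define the $W$-invariant multipliers
\[
M_1(\mu)=\prod_\alpha\frac1{\cosh x_\alpha},\qquad M_2(\mu)=c_Z^{-1}\prod_\alpha\frac{x_\alpha}{\sinh x_\alpha}.
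\]
By \eqref{EZ}, $M_1M_2E_Z=1$. On $\cR$ we have $x_\alpha\geq-C$ and $1+|x_\alpha|\sim\sigma_\alpha N_\alpha^*$. Therefore $\tilde\psi e^{\ip\mu Z}M_1$ and $\tilde\psi e^{\ip\mu Z}M_2$ are bumps on $\cR$ of heights $1$ and $\vartheta^{-1}$ respectively.

Let $\Psi=\cC u_1$, where $\hat u_1=|W_J|^{-1}\tilde\psi\,d_\mu M_1$. By \eqref{mult} and \eqref{WJ}, convolution with $\Psi$ acts as $M_1$ on the spectrum of $\cK_\bs$. Let
\[
B=\{H\in T:|H^j|\leq c\sigma_j\text{ for }j\geq1\},\qquad
B_\C=\{H_1\in\ft_\C:H_1^0=0,\ |H_1^j|\leq2c\sigma_j\text{ for }j\geq1\}.
\]
For $H_1\in\ft_\C$ and $H_2\in T$ define $u_{H_1,H_2}$ by
\[
\hat u_{H_1,H_2}(\mu)=M_2(\mu)e^{-i\ip\mu{H_1}}\big[\eta(\cdot+H_1)h_0(\cdot+H_2)\big]^\wedge(\mu).
\]
Given $F,F'$ on $\T\times G$ and $g,k\in G$, we define the following functions along the flat $gTk^{-1}$, with convolutions taken on $G$:
\begin{align*}
A_{g,k}(t,H)&=(\Psi*F')(t,ge^Hak^{-1}),&&(t,H)\in\T\times B,\\
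U_{g,k}^{H_1}(t,H_2)&=(\cC u_{H_1,H_2}*F)(t,ge^{H_1}ak^{-1}),&&(t,H_2)\in\T\times T.
\end{align*}
The function $U_{g,k}^{H_1}$ is holomorphic in $H_1$ and does not depend on $H_1^0$.

\begin{prop}\label{endpoints}
Uniformly in $H_1\in B_\C$,
\begin{align}
\iint\|A_{g,k}\|_2\|U^{H_1}_{g,k}\|_2\,dg\,dk&\lessapprox|B|\,\cL^{1/2}\,\|F\|_2\|F'\|_2,\label{L2}\\
\iint\|A_{g,k}\|_1\|U^{H_1}_{g,k}\|_1\,dg\,dk&\lessapprox|B|\,N^\ell\prod_\alpha s_\alpha^{-1}\,\|F\|_1\|F'\|_1.\label{L1}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{Key}]
Let $V_{g,k}(t,H)=(M_2\cK_\bs F)(t,ge^Hak^{-1})$. By \eqref{Schur} and $M_1M_2E_Z=1$,
\begin{equation}\label{repro}
\ip{\cK_\bs F}{F'}=\frac1{|B|}\iint\int_{\T\times B}V_{g,k}\overline{A_{g,k}}\,dt\,dH\,dg\,dk.
\end{equation}
Write $h(t)=\int_T\kappa(t,H-H_2)h_0(\cdot-H+H_2)\,dH_2$. The function $\eta\,h_0(\cdot-H+H_2)$ is the translate by $H$ of $\eta(\cdot+H)h_0(\cdot+H_2)$. Hence
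\[
V_{g,k}(t,H)=(\kappa*U^{H_1}_{g,k})(t,H)\big|_{H_1=H},
\]
where the convolution is on $\T\times T$. By the mean value inequality in $H_1$, for $H\in B$ the number $|V_{g,k}(t,H)|$ is bounded by a constant times the average of $|\kappa*U^{H_1}_{g,k}|(t,H)$ over $H_1\in B_\C$. Applying H\"older's inequality and \eqref{BD} on each flat in \eqref{repro}, we get
\[
|\ip{\cK_\bs F}{F'}|\lessapprox\sup_{H_1\in B_\C}\frac1{|B|}\iint\|A_{g,k}\|_{p_0'}\|U^{H_1}_{g,k}\|_{p_0'}\,dg\,dk.
\]
For any exponent $q$, the integral $\iint\|A_{g,k}\|_q\|U^{H_1}_{g,k}\|_q$ is the norm of $U^{H_1}\otimes A$ in
\[
L^1\big(G^2;L^q(\T\times T\times\T\times B)\big),
\]
and $U^{H_1}\otimes A$ is bilinear in $(F,F')$. Bilinear complex interpolation between \eqref{L1} and \eqref{L2}, with weights $\frac2{r+2}$ and $\frac r{r+2}$, gives $q=p_0'$ and proves the theorem.
\end{proof}

\subsection{The $L^2$ Estimate}
The multiplier of $\Psi$ is $O(M_1)$ and is supported in $W\cR$. On that set $M_1^2E_Z\sim\prod(1+|x_\alpha|)^{-1}\sim\vartheta$. So \eqref{Schur} gives
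\begin{equation}\label{AL2}
\iint\|A_{g,k}\|_2^2\,dg\,dk\lesssim|B|\vartheta\|F'\|_2^2,\qquad
\int_G|\Psi(xa)|^2\,dx\lesssim\vartheta\prod_iN_i^*\prod_\alpha(N_\alpha^*)^2.
\end{equation}

Fix $H_1\in B_\C$. Then $Z'=Z-\operatorname{Im}H_1$ is admissible and $e^{H_1}a=e^{\operatorname{Re}H_1}a'$. For $\mu'\in\Gamma$, Parseval's identity in $H_2$ and \eqref{nocollision} give
\[
\int_T\Big|\frac{\hat u_{H_1,H_2}(\mu')}{d_{\mu'}}\Big|^2dH_2\lesssim\vartheta^{-2}e^{-2\ip{\mu'}{Z'}}\|\eta\|_2^2.
\]
The dominant conjugate $\mu$ of $\mu'$ lies in $W_J\mu'\subset\cR'$, and $\ip{\mu-\mu'}{Z'}=O(1)$. By \eqref{mult}, \eqref{Schur} and \eqref{EZ'},
\[
\iint\|U^{H_1}_{g,k}\|_2^2\,dg\,dk\lesssim\vartheta^{-1}\|\eta\|_2^2\|F\|_2^2.
\]
Since $|B|\gtrapprox\prod\us_j^{r_j}$, Cauchy--Schwarz gives \eqref{L2}.

\subsection{Geometry of the Wave Packets}
Let $Z'$ be admissible. Let $\mathcal N\subset G_\C$ be the unipotent subgroup attached to $P$. For $k\in G$ write the Iwasawa decomposition
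\[
a'k=\tilde k\,e^{-iX(k)}n,\qquad\tilde k\in G,\quad X(k)\in\ft,\quad n\in\mathcal N.
\]
Put $y_k=k\tilde k^{-1}$ and $\tau_i(k)=\ip{\omega_i}{Z'-X(k)}$. Then $\tau_i=0$ for $i>r'$. We write $k\xi$ for $\operatorname{Ad}(k)\xi$.

The element $y_k$ is a smooth function of $(kT,Z')$ and equals $1$ when $Z'=0$. So $k\mapsto y_k^j$ is within $O(\sigma_j)$ of the constant map $1$ in $C^1$. For $i\leq r'$ we also have
\begin{equation}\label{Iwasawa}
\tau_i(k)\sim\sigma_i|k\omega_i-\omega_i|^2,\qquad|\tilde k\omega_i-k\omega_i|\lesssim\sigma_i|k\omega_i-\omega_i|.
\end{equation}
Indeed, let $v_i$ be a unit vector of highest weight $\omega_i$, and identify the orbit of $\omega_i$ with the orbit of the line $\C v_i$. Then $e^{-\tau_i(k)}=e^{-\ip{\omega_i}{Z'}}|a'kv_i|$, and $\ip{\omega_i-\varpi}{Z'}\sim\sigma_i$ for every other weight $\varpi$ of this representation. This gives the first relation. For the second, $a'$ acts on the orbit by a map that fixes $\omega_i$, sends $k\omega_i$ to $\tilde k\omega_i$, and is $O(\sigma_i)$-close to the identity in $C^1$.

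Define
\begin{align*}
\Theta&=\{k\in G:|k\omega_i-\omega_i|\lesssim N^\delta\theta_i\text{ for }i\leq r'\},\\
\cQ&=\{y\in G:\dist(y^j,1)\lesssim N^\delta\sigma_j\text{ for }j\geq1,\ |yk\omega_i-k\omega_i|\lesssim N^{2\delta}\sigma_i\theta_i\text{ for }k\in\Theta,\ i\leq r'\}.
\end{align*}
The implicit constants in these definitions will be enlarged a bounded number of times. In this sense $\cQ$ is closed under products and inverses. Given the first condition in $\cQ$, it suffices by linearity to check the second at a single $k\in\Theta$. Thus $\cQ$ contains $y_k$ for $k\in\Theta$, by \eqref{Iwasawa}. It also contains $ke^Yk^{-1}$ whenever $k\in\Theta$ and $|Y^j|\lesssim N^\delta\sigma_j$ for $j\geq1$.

We have
\begin{equation}\label{Theta}
|\Theta|\lessapprox\vartheta.
\end{equation}
To see this, take $\mu=\rho+\sum_{i\leq r'}\lfloor N^{-2\delta}N_i^*\rfloor\omega_i$. By \eqref{Iwasawa}, $\sum(\mu_i-1)\tau_i\lesssim1$ on $\Theta$. Averaging $|a'kv|^2$ over $k$ for a unit highest weight vector $v$ of $\pi_\mu$, and using \eqref{EZ'}, we find
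\[
\int_Ge^{-2\sum_{i\leq r'}(\mu_i-1)\tau_i(k)}\,dk=e^{-2\ip{\mu-\rho}{Z'}}E_{Z'}(\mu)\lessapprox\vartheta.
\]

Let $S'$ be the set of elements $ke^Yk^{-1}y_k$ with $k\in\Theta$ and with $\|\ip\alpha Y\|\geq s_\alpha/2$ for all $\alpha$ such that $s_\alpha>1/N$. The next lemma is the quantitative statement that two points in regular position determine a flat.

\begin{lem}\label{twopoints}
For every $b\in G$, the set $\{k\in G:k^{-1}bk\in S'\cQ\}$ has measure $\lessapprox\vartheta$.
\end{lem}

\begin{proof}
The sets involved are products over the factors. If $\us_j=1/N$, then $\theta_i=1$ in $G_j$ and $\Theta$ contains the whole factor. We may therefore work in one factor $G_j$ with $\us=\us_j>1/N$.

Let $b'=k^{-1}bk=k'e^Yk'^{-1}y$, with $k'\in\Theta$, $y\in\cQ$, and $\|\ip\alpha Y\|\geq\us/2$ for all roots. The map $\operatorname{Ad}(k'e^Yk'^{-1})-1$ has $2\ell_j$ singular values $\gtrsim\us$, and $\dist(y,1)\lesssim N^{-\delta}\us$. So $b'$ is regular, say $b'\in k_1Tk_1^{-1}$, and
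\[
\us\dist(k'\xi,k_1\ft)\lesssim|b'k'\xi-k'\xi|=|yk'\xi-k'\xi|\qquad(\xi\in\ft).
\]
Take $\xi=\rho^j$. Then $k_1^{-1}k'\rho^j$ is within $O(N^{-\delta})$ of $\ft$. After modifying $k_1$ by the normalizer of $T$, we may assume that $k_1^{-1}k'$ is close to $1$.

Next take $\xi=\omega_i$. Then $\dist(k_1^{-1}k'\omega_i,\ft)\lesssim N^{2\delta}\sigma_i\theta_i/\us\sim\theta_i$. The tangent space to the orbit at $\omega_i$ is orthogonal to $\ft$, so $|k'\omega_i-k_1\omega_i|\lesssim\theta_i$. Hence $k_1\in\Theta$.

The element $kk_1$ conjugates the regular element $b$ into $T$, which determines it up to the normalizer of $T$. Since $\Theta T=\Theta$, the element $k^{-1}$ lies in one of $|W|$ translates of $\Theta$. Now use \eqref{Theta}.
\end{proof}

\subsection{The $L^1$ Estimate}
Let $x\in G$, and let the semisimple part of $xa'$ be conjugate to $e^\zeta$. For each $w\in W$, triangularization gives $k\in G$ with $k^{-1}xa'k\in e^{w\zeta}\mathcal N$. Write $w\zeta=Y-iX$. Uniqueness in the Iwasawa decomposition gives
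\begin{equation}\label{param}
X=X(k),\qquad x=ke^Yk^{-1}y_k.
\end{equation}
We evaluate central functions at $xa'$ by Lemma \ref{division} with $\epsilon=N^{-1-2\delta}$, which is $\lesssim1/N_i^*$ for all $i$.

Let $b$ be a bump of height $A=N^{O(1)}$ on $\cR$, and let $|z|\leq\epsilon$. Then
\begin{equation}\label{bump}
b(\mu)\,e^{-\ip\mu{Z'-X(k)}+i\ip\mu z}\ \text{ is a bump on $\cR$ of height }A\,e^{-c\sum_iN_i^*\tau_i(k)}.
\end{equation}
Indeed, the real exponent is $-\sum\mu_i\tau_i(k)$. For $i\leq r'$ outside $J$ we have $\mu_i\sim N_i^*$, and for $i\in J$ we have $N_i^*\tau_i\lesssim1$. By \eqref{Iwasawa}, the height in \eqref{bump} is negligible unless $k\in\Theta$.

\begin{lem}\label{window}
The function $x\mapsto\Psi(xa)$ is negligible outside $\cQ$ and has $L^1$ norm $\lessapprox1$.
\end{lem}

\begin{proof}
Take $Z'=Z$ and $b=e^{\ip\mu Z}\hat u_1$ in \eqref{bump}. By Lemma \ref{division} and \eqref{param}, $\Psi(xa)$ is negligible outside
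\[
S=\{ke^Yk^{-1}y_k:k\in\Theta,\ \|\ip{\omega_i}Y\|\leq N^\delta/N_i^*\text{ for all }i\}\subset\cQ.
\]
On the parameter set, the map $(kT,Y)\mapsto ke^Yk^{-1}y_k$ has bounded derivatives in $Y$. Its derivatives in the $2\ell_j$ directions of the flag manifold of $G_j$ are $O(N^\delta\sigma_j)$. By the area formula and \eqref{Theta},
\[
|S|\lessapprox\vartheta\prod_\alpha\sigma_\alpha^2\prod_i(N_i^*)^{-1}.
\]
The product of this bound with the second bound in \eqref{AL2} is $\vartheta^2\prod(\sigma_\alpha N_\alpha^*)^2=1$. Cauchy--Schwarz finishes the proof.
\end{proof}

\begin{lem}\label{sector}
Let $H_1\in B_\C$, $Z'=Z-\operatorname{Im}H_1$, and $\Omega(x)=\int_T|\cC u_{H_1,H_2}(xa')|\,dH_2$. Then $\Omega\lessapprox\vartheta^{-1}N^\ell\prod_\alpha s_\alpha^{-1}$, and $\Omega$ is negligible outside $S'$.
\end{lem}

\begin{proof}
Fix $w$ and $|z|\leq\epsilon$, and use the notation of \eqref{param}. Let $b_1$ be the bump in \eqref{bump} for $b=\tilde\psi e^{\ip\mu Z}M_2$. Since $\tilde\psi=1$ on $\Gamma$,
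\[
u_{H_1,H_2}(w\zeta+z)=\int_T\check b_1(Y-\operatorname{Re}H_1-H)\,\eta(H+H_1)\,h_0(H+H_2)\,dH.
\]
Therefore
\[
\int_T|u_{H_1,H_2}(w\zeta+z)|\,dH_2\lesssim N^\ell\int_T|\check b_1(Y-\operatorname{Re}H_1-H)|\,|\eta(H+H_1)|\,dH\lessapprox N^\ell\vartheta^{-1}.
\]
This is negligible unless $k\in\Theta$. Moreover $\check b_1$ is negligible unless the $j$-th component of its argument is $O(N^\delta\sigma_j)=O(N^{-\delta}\us_j)$ for every $j\geq1$. By \eqref{vanish}, the integral is thus negligible unless $\|\ip\alpha Y\|\geq s_\alpha/2$ whenever $s_\alpha>1/N$.

So a non-negligible term forces $x\in S'$, and it also forces $\prod_\alpha\max\{\|\ip\alpha\zeta\|,\epsilon\}\gtrapprox\prod_\alpha s_\alpha$. The measure in Lemma \ref{division} does not depend on $H_2$, so that lemma completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{L1}]
Write out the convolutions defining $A_{g,k}$ and $U_{g,k}^{H_1}$, with $F'$ evaluated at $x'$ and $F$ at $x$. Use that the kernels are central, and substitute $y=k^{-1}x'^{-1}g$. With $b=x^{-1}x'$, the left side of \eqref{L1} is at most $\|F\|_1\|F'\|_1$ times
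\[
\sup_{b\in G}\int_B\int_G|\Psi(ye^Ha)|\int_G\Omega\big(k^{-1}bk\,ye^{\operatorname{Re}H_1}\big)\,dk\,dy\,dH.
\]
Up to a negligible error we may assume $ye^H\in\cQ$, by Lemma \ref{window}. Then $ye^{\operatorname{Re}H_1}\in\cQ$ as well. By Lemma \ref{sector}, only those $k$ with $k^{-1}bk\in S'\cQ$ contribute. By Lemmas \ref{twopoints} and \ref{sector}, the inner integral is $\lessapprox N^\ell\prod s_\alpha^{-1}$. By Lemma \ref{window}, the remaining integrals contribute $\lessapprox|B|$. This proves \eqref{L1}, and with it Proposition \ref{endpoints} and Theorem \ref{Key}.
\end{proof}

\end{document}
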